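\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Po}{\mathrm{Pois}}
\newcommand{\tN}{\widetilde N}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumptions}[proposition]{Assumptions}

\title{Sharp rates of Poisson approximation for high local maxima of smooth Gaussian fields}
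\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the number of local maxima above a level $u$ of a smooth stationary Gaussian field in a cube of side $R$ in $\bR^d$, and let $\lambda=\bE N$. If the covariance $r$ tends to zero and $\log R=O(u^2)$, we show that the total variation distance between $N$ and a Poisson variable is at most $\min(1,\lambda)(e^{-\beta u^2}+v(R)e^{-u^2/2})e^{o(u^2)}$. Here $\beta>0$ is given by a variational problem and $v(R)$ is an integral of $r+r^2$. We prove a matching lower bound under mild further conditions. For $r\in L^1$ we obtain the bound $e^{-(\beta-o(1))u^2}$ uniformly in $R$, which proves a conjecture of Beliaev and Hegde. For the Bargmann-Fock field we find the exact asymptotics of the distance, of order $u^{d-4}e^{-u^2/4}$ when $\lambda\ge1$. For the random plane wave at level $\sqrt{\alpha\log R}$, the distance is $R^{1-\alpha/2+o(1)}$ if $2<\alpha\le4$ and tends to one if $\alpha\le2$. The main step is a decoupling of one maximum from the distant ones, based on the Kahn-Kalai theorem.
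\end{abstract}

\tableofcontents

\section{Overview}

High peaks of a stationary Gaussian function are rare and far apart, and it has long been known that they resemble a Poisson process \cite{LLR,Pit}. For the local maxima of a smooth field on $\bR^d$, Beliaev and Hegde \cite[Theorem 2.2]{BH} proved a Poisson limit theorem when the covariance $r(x)$ is $o(1/\log|x|)$. This paper is about the size of the error in the Poisson approximation of their number.

Most earlier rates concern dimension one. Rootz\'en \cite{Roo} found the rate for extremes of Gaussian sequences and showed that it has the right order under $m$-dependence. Holst and Janson \cite{HJ} bounded the total variation distance for exceedances of Gaussian vectors, and Piterbarg \cite{Pit2} considered sequences with a growing number of exceedances. Kratz and Rootz\'en \cite{KR} gave rates for upcrossings when $r$ and $r'$ decay polynomially.

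Our two main examples are the \textit{Bargmann-Fock field}, with $r(x)=e^{-|x|^2/2}$, and the \textit{monochromatic random wave}, whose spectral measure is uniform on the unit sphere of $\bR^d$, $d\ge2$. For $d=2$ the latter is the \textit{random plane wave} (RPW), with $r(x)=J_0(|x|)$.

The closest earlier result is \cite[Theorem 2.3]{BH}. It bounds the total variation distance by $Ce^{-\beta u^2}$, with an unspecified $\beta>0$, for the planar Bargmann-Fock field in a square of side $R$ with $u\le2\sqrt{\log R}$. Its authors conjecture such a bound for every $r\in L^1(\bR^d)$, and they expect the distance to tend to zero for RPW too. Gass, Peccati and Stecconi \cite[Section 2.4]{GPS} describe three regimes for the high critical points of random waves, and conjecture Poisson behaviour at all high levels for integrable covariances.

We give one bound for all dimensions and all covariances tending to zero, together with a matching lower bound (Theorem \ref{thm-main}). It determines the rate for random waves (Corollary \ref{cor-waves}). We also prove the conjecture for $r\in L^1$ (Theorem \ref{thm-L1}), and we replace the Bargmann-Fock bound by an asymptotic formula (Theorem \ref{thm-BF}).

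As in \cite{BH}, we start from the Palm form of the Chen-Stein method \cite{CX} and from Lindgren's description of a field around a maximum \cite{Lin}. The proof in \cite{BH} counts the maxima that are created or destroyed when one passes to the Palm version. Without absolute integrability of $r$ and its derivatives, this count can be large even when the approximation is good. We show instead that the Palm shift can be cancelled at the other high points by a function of small Cameron-Martin norm. This is easy if the high points are replaced by an independent random set. The Kahn-Kalai theorem of Park and Pham \cite{PP} transfers the property to the true high points.

\section{Main results}

\subsection{The rate of Poisson approximation}

\begin{assumptions}\label{ass}
The Gaussian field $f:\bR^d\to\bR$, $d\ge1$, has the following properties.
\begin{enumerate}
\item It is centered, stationary, of unit variance and almost surely $C^\infty$.
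\item Its covariance $r(x)=\bE[f(0)f(x)]$ tends to zero as $x\to\infty$.
\end{enumerate}
\end{assumptions}

These assumptions are in force throughout. For $R\ge1$, let $N$ be the number of local maxima of $f$ above $u$ in $B=[0,R]^d$. Put
\[
\lambda=\bE N,\qquad d_{R,u}=d_{TV}(N,\Po(\lambda)).
\]
Let $H$ be the Cameron-Martin space (reproducing kernel Hilbert space) of $f$, with norm $\|\cdot\|$. The cost of producing a second maximum is measured by
\[
\beta=\tfrac12\inf\big\{\|h\|^2:\ h\in H\text{ has two non-degenerate local maxima above }1\big\}-\tfrac12 .
\]
We will see that $0<\beta\le1/2$. Long-range dependence is measured by
\[
v=v(R)=R^{-d}\iint_{B\times B}(r+r^2)(x-y)\,dx\,dy,\qquad \eta=v(R)e^{-u^2/2}.
\]
Note that $v\ge c>0$. For the lower bounds, call $f$ \textit{regular} if $r\in L^s$ for some $1\le s<\infty$ and
\begin{equation}\label{eq:regular}
\Big|\iint_{B\times B}\partial^\gamma r(x-y)\Big|+\iint_{B\times B}|\partial^\gamma r(x-y)|^2\le CR^dv(R),\qquad|\gamma|\le2,\ R\ge1.
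\end{equation}
Monochromatic random waves and all fields with $r\in L^1$ are regular (Sections \ref{sec:waves} and \ref{sec:L1}).

\begin{theorem}\label{thm-main}
Fix $A>0$, let $u\to\infty$ with $1\le R\le e^{Au^2}$, and put
\[
\CE=\min(1,\lambda)\big(e^{-\beta u^2}+v(R)e^{-u^2/2}\big).
\]
\begin{enumerate}
\item[(i)] We have $d_{R,u}\le e^{o(u^2)}\CE$, uniformly in $R$.
\item[(ii)] Let $f$ be regular, $R\to\infty$ and $\eta\le e^{-cu^2}$ for some $c>0$. If $\beta<1/2$ or $v(R)\ge e^{cu^2}$, then $d_{R,u}=e^{o(u^2)}\CE$.
\item[(iii)] If $f$ is regular and $\eta$ is bounded away from zero, then $d_{R,u}\to1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-waves}
Let $f$ be the monochromatic random wave and $R=e^{\gamma u^2}$ with $\gamma>0$ fixed. If $\gamma\ge1/2$, then $d_{R,u}\to1$. If $\gamma<1/2$, then
\[
-u^{-2}\log d_{R,u}\to\min(\beta,\tfrac12-\gamma)+(\tfrac12-d\gamma)_+ .
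\]
For RPW, $\beta=(1+m_0)^{-1}-1/2=0.269\ldots$, where $m_0=0.3001\ldots$ is the largest local maximum value of $J_0$ on $(0,\infty)$. In particular, for RPW with $u=\sqrt{\alpha\log R}$ and $2<\alpha\le4$, we have $d_{R,u}=R^{1-\alpha/2+o(1)}$.
\end{corollary}

\subsection{Integrable covariance}

For integrable covariances, no relation between $R$ and $u$ is needed.

\begin{theorem}\label{thm-L1}
Let $r\in L^1(\bR^d)$. For every $\beta'<\beta$ there is $C$ such that
\[
d_{R,u}\le C\min(1,\lambda)e^{-\beta'u^2}\qquad\text{for all }R\ge1,\ u>0.
\]
\end{theorem}

If $\beta<1/2$, this fails for every $\beta'>\beta$, by Theorem \ref{thm-main}(ii).

\subsection{The Bargmann-Fock field}

\begin{theorem}\label{thm-BF}
For the Bargmann-Fock field in $\bR^d$ we have $\beta=1/4$. Let $Z\sim\Po(\lambda)$. As $u,R\to\infty$ in any manner,
\[
d_{R,u}\sim\frac{\bE|(Z-\lambda)^2-Z|}{2\lambda}\,q_u,\qquad q_u=\frac{2^{(5-d)/2}}{3\,\Gamma(d/2)}\,u^{d-4}e^{-u^2/4}.
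\]
In particular, if $d=2$ and $\lambda\to\infty$, then $d_{R,u}\sim\frac{4}{3\sqrt{\pi e}}\,u^{-2}e^{-u^2/4}$.
\end{theorem}

\textbf{Remarks:}
\begin{itemize}
\item No isotropy or non-degeneracy is assumed, and Theorem \ref{thm-L1} does not require the derivatives of $r$ to be integrable. We do use that $f$ is $C^\infty$.
\item The exponent $\beta$ is a relative of the critical variance which governs the error in the Euler characteristic approximation \cite{TTA}.
\item Part (iii) is a second moment computation, included to show where the approximation ends. Its mechanism, the dominance of low Wiener chaoses, is familiar at fixed levels; see \cite{GPS}.
\item We prove no general lower bound when $\eta$ tends to zero subexponentially, or when $\beta=1/2$ and $v(R)=e^{o(u^2)}$.
\end{itemize}

\section{Proofs}

\subsection{Notation and local estimates}

Fix a small $\ep>0$, put $\delta=e^{-\ep u^2}$, and take $u$ large. Constants $c,C$ may depend on $f$, $\ep$ and other fixed parameters, but not on $u$, $R$ or the point $x$ below. A quantity is \textit{negligible} if it is $O(e^{-Ku^2})$ for every $K$. The results we quote are collected in the appendices.

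Tile $\bR^d$ by cubes $Q_j$ of side $R/\lceil R\rceil$, called \textit{cells}, so that $B=\bigcup_{j\in I}Q_j$. Let $\|F\|_j$ be the maximum over $Q_j$ of the operator norms of $\nabla^iF$, $0\le i\le3$. Let $N_j(F)$ be the number of non-degenerate local maxima of $F$ above $u$ in the interior of $Q_j$. For tuples of functions, norms are combined in $\ell^2$.

Let $\sigma$ be the spectral measure; all its moments are finite. Each $h\in H$ has the form $h(y)=\int e^{i\omega\cdot y}\hat h(\omega)\,d\sigma$ with $\|h\|=\|\hat h\|_{L^2(\sigma)}$. We call $\hat h$ the \textit{symbol} of $h$. We write $r_y=r(\cdot-y)$, and $\langle f,h\rangle$ for the Wiener integral.

Since $r\to0$ along lines, $\sigma$ charges no affine hyperplane. Hence, for $y\ne0$, the vectors $(f(0),\nabla f(0))$, $(\nabla f(0),\partial_y\nabla f(0))$ and $(\nabla f(0),\nabla f(y))$ are non-degenerate: a linear relation would confine $\sigma$ to countably many hyperplanes. So the Kac-Rice formulas apply, and almost surely $N=\sum_{j\in I}N_j(f)$.

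\paragraph{The Palm version.} Let $\xi(x)\in\bR^n$ be a stationary orthonormal basis of the span of $f(x),\nabla f(x),\nabla^2f(x)$, with $\xi_1=f$. Write $\xi(x)=\langle f,e_x\rangle$, where $e_x\in H^n$ is orthonormal. Its entries are combinations of derivatives of $r_x$ of order at most two. The field $f^\perp=f-\xi(x)\cdot e_x$ is independent of $\xi(x)$. Put
\[
F_a=f^\perp+a\cdot e_x=f+(a-\xi(x))\cdot e_x,\qquad a\in\bR^n.
\]
Let $\Xi$ be the set of local maxima above $u$, and $\rho=\lambda/R^d$ its intensity. The Kac-Rice formula reads
\begin{equation}\label{eq:palm}
\bE\sum_{x\in\Xi\cap B}G(x,f)=\rho\int_B\bE^xG(x,f)\,dx,
\end{equation}
where $\bP^x$ is the law of $F_\zeta$ with $\zeta$ independent of $f$. The law of $\zeta$ is that of $\xi(0)$ conditioned on $f(0)>u$, $\nabla f(0)=0$ and weighted by $|\det\nabla^2f(0)|\bI[\nabla^2f(0)\prec0]$.

We have $\nabla^2f(0)=-\Lambda f(0)+G_0$, where $\Lambda=\cov(\nabla f(0))$ and $G_0$ is independent of $(f(0),\nabla f(0))$. So the weight is at most $Cu^d(1+f(0)-u+|G_0|)^d$, and its mean is of order $u^d$. Therefore
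\begin{equation}\label{eq:zeta}
\rho\asymp u^{d-1}e^{-u^2/2},\qquad\bE\exp\big(c|\zeta-(u,0,\ldots,0)|^2\big)\le C.
\end{equation}

For $x\in B$, a cell $Q_j\subset B$ is \textit{near} if $\dist(x,Q_j)\le u$ or $\|e_x\|_j>\delta$. Otherwise it is \textit{far}. Let $N^x$ be the number of points of $\Xi$ in far cells, and let
\[
Y=\sum_{x\in\Xi\cap B}(N-N^x-1)
\]
be the number of ordered near pairs.

\begin{lemma}\label{lem-pairs}
We have $0<\beta\le1/2$. There is $L=L(\ep)$ such that the two-point intensity of $\Xi$ satisfies
\[
\rho_2(y)\le\delta^{-1/2}(1+|y|^{2-d})e^{-(1/2+\beta)u^2}\quad(|y|\le L),\qquad\rho_2(y)\le\delta^{-1/2}e^{-u^2}\quad(|y|>L).
\]
So if every $x$ has at most $n_0$ near cells, then $\bE Y\le\delta^{-1}\lambda(e^{-\beta u^2}+n_0e^{-u^2/2})$.
\end{lemma}

\begin{proof}
The functions $(1+t)(r_0+r_y)$, with $t>0$ small and $y$ large, give $\beta\le1/2$. If $h(0)>1$, then $\|h-r\|^2\le\|h\|^2-1$. When this is small, $h$ is uniformly $C^2$-close to $r$, so $\{h>1\}$ lies in a ball on which $h$ is strictly concave. Hence $\beta>0$.

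Condition on $\nabla f(0)=\nabla f(y)=0$. By divided differences, the density of this vector at zero is at most $C(1+|y|^{-d})$. The conditioning does not increase the moments of local $C^3$ norms. For $|y|\le1$, Taylor's formula shows that both Hessians map $y$ to a vector of size $O(|y|^2)$. So the product of their determinants is $O(\min(1,|y|^2))$ in every $L^p$.

The conditioned 2-jets at $0$ and $y$ are those of a standard Gaussian element of a finite-dimensional subspace of $H$. The elements of this subspace with both heights above $u$ and both Hessians negative definite form a convex set. On this set $\|h\|^2\ge(1+2\beta)u^2$, and also $\|h\|^2\ge2u^2/(1+r(y))$. A convex set at distance $t$ from the origin has probability at most $e^{-t^2/2}$. H\"older's inequality in the Kac-Rice formula finishes the proof.
\end{proof}

A smooth Gaussian field $F$ on $Q_j$ is \textit{admissible} if it can be coupled with $f$ so that $\bE\|F-\bE F-f\|_j^2\le u^{-2}$. For example, $F_a$ is admissible on far cells.

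\begin{lemma}\label{lem-stable}
There are integer-valued functionals $V_t$, $t>0$, such that
\[
|N_j(F)-N_j(F')|\le V_t(F)+V_t(F')\quad\text{whenever }\|F-F'\|_j\le t,
\]
and $\bE V_t(F)\le t\exp\big(-u^2/2+Cu(1+\|\bE F\|_j)\big)$ for every admissible $F$.
\end{lemma}

\begin{proof}
Let $z$ be counted by $N_j(F)$, let $\mu$ be the least eigenvalue of $-\nabla^2F(z)$, and put $K=1+\|F\|_j$. Call $z$ stable if
\[
F(z)>u+t,\qquad\mu^2>32Kt,\qquad\dist(z,\partial Q_j)>\varrho:=8t/\mu .
\]
Let $V_t(F)$ count the unstable maxima. On the ball of radius $\varrho$ about a stable $z$ we have $\nabla^2F'\preceq-\mu/2$. On its boundary, $F'\le F'(z)+t\varrho-\mu\varrho^2/4<F'(z)$. So the ball contains a maximum counted by $N_j(F')$. These balls are disjoint, because $F$ is strictly concave in $Q_j$ within distance $2\varrho$ of $z$. Thus $N_j(F')\ge N_j(F)-V_t(F)$, and the first claim follows by symmetry.

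Now apply the Kac-Rice formula. By admissibility, the density of $(F(z),\nabla F(z))$ at $(s,0)$, $s\ge u$, is at most
\[
C\exp\Big(-\frac{(s-\bE F(z))^2}{2(1+1/u)^2}\Big)\le e^{-(s-u)}\exp\big(-u^2/2+Cu(1+\|\bE F\|_j)\big).
\]
Given these values, $F=F^\circ+s\varphi$. Here $F^\circ$ does not depend on $s$, and $\|F^\circ\|_j$ is $O(1+\|\bE F\|_j)$ in every $L^p$. The function $\varphi$ is deterministic, with $\|\varphi-r_z\|_j\le C/u$. So for fixed $F^\circ$ the eigenvalue $\mu$ increases with $s$ at a rate at least $c$.

On a unit interval of values of $s$, replace $K$ by its maximum and use $|\det\nabla^2F(z)|\le\mu K^{d-1}$. The three ways of being unstable contribute at most
\[
tK^d,\qquad CtK^d,\qquad CK^{d+1}\min\big(1,t/\dist(z,\partial Q_j)\big)^2
\]
to the integral of the determinant over $s$. The last minimum squared has integral $O(t)$ over $z\in Q_j$. Take expectations and sum over the intervals. The polynomial factors are absorbed by increasing $C$.
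\end{proof}

Let $\CT F$ be the polynomial interpolating $F$ at the $D^d$ tensor Chebyshev nodes of $Q_j$. By B\'ezout's theorem, $N_j(\CT F)\le(dD)^d$.

\begin{lemma}\label{lem-poly}
Let $F=f$, or let $F=F_a$ with $|a|\le u^2$ and $Q_j$ far. For all $m$ and all $D\ge u$, we have $\bP(N_j(F)\ne N_j(\CT F))\le C_mD^{-m}$. In particular $\|N_j(f)\|_{L^m}\le C_mu^d$.
\end{lemma}

\begin{proof}
Chebyshev interpolation of smooth functions converges faster than any power: for every $m$ there is $m'$ with $\|F-\CT F\|_j\le C_mD^{-2m-2}\|F\|_{C^{m'}(Q_j)}$. The last norm is $O(u^2)$ in $L^2$. So $F$ and $\CT F$ are admissible with bounded means, and $\bP(\|F-\CT F\|_j>D^{-m})\le C_mD^{-m}$. Apply Lemma \ref{lem-stable} with $t=D^{-m}$.
\end{proof}

From now on $D=\lfloor\delta^{-1/d}/d\rfloor$. Then $N_j(\CT F)\le1/\delta$, and the probability in Lemma \ref{lem-poly} is negligible.

\subsection{Proof of Theorem \ref{thm-main}}

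Since $R\le e^{Au^2}$, a union of negligible events over all cells is negligible.

\subsubsection{Splitting the spectrum}

We first separate the frequencies at which $\sigma$ is too concentrated. Put $\kappa=\delta^{-5}v$.

\begin{lemma}\label{lem-spec}
There is a translation invariant splitting $H=H^\flat\oplus H^\sharp$, with corresponding independent fields $f=f^\flat+f^\sharp$, such that
\begin{enumerate}
\item[(a)] $\|e_x^\sharp\|\le C\delta$ and $\bE\|f^\sharp\|_j^2\le C\delta^2$;
\item[(b)] $\sum_{Q_j\subset2B}\|h\|_j^2\le\kappa\|h\|^2$ for all $h\in H^\flat$.
\end{enumerate}
Moreover, for $x\in B$,
\begin{equation}\label{eq:l2}
\sum_{j\in I}\|e_x\|_j^2\le\delta^{-1/2}v,\qquad\bE\Big|\int_B\xi\Big|^2\le\delta^{-1/2}vR^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(\omega)=R^d\sigma\{\omega':|\omega'-\omega|\le1/R\}$. Since $|\widehat{\bI_B}(\omega)|\ge cR^d$ for $|\omega|\le1/R$, the spectral formula for $\iint r^2$ gives $\int m\,d\sigma\le Cv$. Choose $\chi\ge\bI_{2B}$ with $\int\chi\le CR^d$ and with Fourier transform supported in $\{|\omega|\le1/R\}$. Expanding $\int\chi|\partial^\gamma h|^2$ and using $2|ab|\le|a|^2+|b|^2$, we get
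\begin{equation}\label{eq:restrict}
\int_{2B}|\partial^\gamma h|^2\le C\int m(\omega)|\omega|^{2|\gamma|}|\hat h(\omega)|^2\,d\sigma .
\end{equation}
Let $\Omega=\delta^{-c}$, with $c$ small in terms of $d$. Every moment of $\sigma$ restricted to $\{|\omega|>\Omega\}$ is negligible. Let $H^\flat$ consist of the functions with symbol supported in $\{m\le\delta^{-4}v,\ |\omega|\le\Omega\}$. The complement of this set has mass at most $C\delta^4$, so (a) follows from the Cauchy-Schwarz and Sobolev inequalities. Part (b) follows from \eqref{eq:restrict} and the Sobolev inequality on each cell.

The symbols of $e_x$ grow at most quadratically. To get \eqref{eq:l2}, split the spectral integrals at $|\omega|=\Omega$. Use \eqref{eq:restrict} for the first bound and $\int|\widehat{\bI_B}|^2d\sigma\le R^dv$ for the second.
\end{proof}

In particular, each $x$ has at most $\delta^{-3}v$ near cells. We regard a field as the pair of its $\flat$ and $\sharp$ components, so adding an element of $H^\flat$ does not change the $\sharp$ component. Formula \eqref{eq:palm} holds for functionals of the pair.

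Let $\mathrm{He}_\alpha$ be the orthonormal Hermite polynomials on $\bR^n$. For a fixed $k$, define
\[
W_k(x)=\sum_{|\alpha|\le k}\bE[\mathrm{He}_\alpha(\zeta)]\,\mathrm{He}_\alpha(\xi(x)),\qquad U_k=\rho\int_B(W_k(x)-1)\,dx .
\]
Then $\bE P(\zeta)=\bE[W_k(x)P(\xi(x))]$ for every polynomial $P$ of degree at most $k$. By \eqref{eq:zeta}, $W_k(x)$ is at most $u^C$ in every $L^p$, and $|W_k(x)|\le u^C$ outside a negligible event.

The matrix $\Sigma_{xy}=\cov(\xi(x),\xi(y))$ satisfies $|\Sigma_{xy}|\le C\|e_x\|_j$ for $y\in Q_j$. The terms of $W_k$ of degree at least two have covariances $O(u^C|\Sigma_{xy}|^2)$. So \eqref{eq:l2} gives
\begin{equation}\label{eq:U}
\bE U_k^2\le\delta^{-1}\lambda\eta .
\end{equation}

\subsubsection{The set of high points}

In this subsection and the next we assume $\eta\le\delta^{14}$, and we put
\[
p=\delta^5/\kappa,\qquad\theta=\delta^{-13}\eta\le\delta .
\]
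Cut each cell of $B$ into $\lceil u^3\rceil^d$ equal cubes and let $\CZ$ be the set of their centres. Then $\log|\CZ|\le Cu^2$. Let $\CZ_x$ be the part of $\CZ$ in far cells, and let $X\subset\CZ$ contain each point independently with probability $p$. Define
\[
S^*=\{z\in\CZ:f^\flat(z)>u-5\},\qquad M(z,z')=\cov(f^\flat(z),f^\flat(z'))\,\bI[|z-z'|>u].
\]
Since $r\to0$, we have $\max|M|=o(1)$. A set $T\subset\CZ$ is \textit{separated} if its points are more than $u$ apart. It is \textit{thin} if, in addition, the principal submatrix $M_T$ has operator norm at most $3\ep$.

For an increasing family $\CF$ of subsets of $\CZ$, let $D_\CF$ be the least number such that every thin subset of $S^*$ can be taken out of $\CF$ by deleting at most $D_\CF$ points.

\begin{lemma}\label{lem-transfer}
If $\bP(X\in\CF)\le1/2$, then $\bP(D_\CF\ge k)\le2\theta^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
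For thin $T$, the sum of $f^\flat$ over $T$ has variance at most $(1+3\ep)|T|$. Hence
\[
\bP(T\subset S^*)\le\exp\Big(-\frac{|T|(u-5)^2}{2(1+3\ep)}\Big)\le(\delta^{-2}e^{-u^2/2})^{|T|}\le(\theta p_1)^{|T|},
\]
where $p_1=p/(K_0\log|\CZ|)$ and $K_0$ is the constant of Theorem \ref{thm-KK}. Let $\CG$ be the cover given by that theorem. In a thin $T\subset S^*$, choose a maximal collection of disjoint members of $\CG$. Deleting their union leaves a set outside $\CF$, and this union is thin. The probability that $S^*$ contains such a union of size at least $k$ is at most $\theta^k\prod_{G\in\CG}(1+p_1^{|G|})\le2\theta^k$.
\end{proof}

\begin{lemma}\label{lem-high}
Outside a negligible event, every separated subset of $S^*$ is thin, and
\[
\sum_{z\in S^*}h(z)^2\le u^C\|h\|^2\quad\text{for all }h\in H^\flat,\qquad\sum_{z\in S^*\cap\CZ_x}|e_x^\flat(z)|^2\le u^C\delta^2 .
\]
\end{lemma}

\begin{proof}
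Fix $k$. Let $\CF_1$ consist of the sets $T$ such that $\|M_{T\cup T'}\|>\ep$ for some $T'$ with $|T'|\le k$. We claim that $\bP(X\in\CF_1)\to0$.

By Lemma \ref{lem-spec}(b), $\|M\|$ and the sum of squares in each row of $M$ are at most $u^C\kappa$. Write $M=M'+M''$, where $M'$ keeps the entries of modulus above $\delta$. Each row of $M'$ has at most $u^C\kappa\delta^{-2}\le\delta^2/p$ non-zero entries, and so $\|M''\|\le u^C\kappa\delta^{-2}$. With probability tending to one, the following hold.
\begin{itemize}
\item Each row of $M'$ has at most $k_1$ non-zero entries in the columns $X$, for a large constant $k_1$. The failure probability is at most $|\CZ|\delta^{2k_1}$.
\item $\sum_{z'\in X}M''(z,z')^2\le\delta$ for all $z\in\CZ$. Indeed, the exponential of $\delta^{-2}$ times this sum has mean at most $\exp(2pu^C\kappa\delta^{-2})\le2$.
\item $\|M''_X\|=o(1)$, by Theorem \ref{thm-tropp}.
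\end{itemize}
On these events $\|M_{X\cup T'}\|\le(k_1+k)\max|M|+o(1)+(2k\delta+k^2\delta^2)^{1/2}=o(1)$, which proves the claim.

By Lemma \ref{lem-transfer}, every thin $T\subset S^*$ has $\|M_T\|\le\ep$, except with probability $2\theta^k$. As $k$ is arbitrary, the exception is negligible. Now induct on the size of a separated $T\subset S^*$. Sets of at most two points are thin. For larger sets, the identity
\[
M_T=(|T|-2)^{-1}\sum_{z\in T}M_{T\setminus\{z\}}
\]
and the induction hypothesis give $\|M_T\|\le3\ep$. So $T$ is thin.

The set $S^*$ is a union of $u^C$ separated sets. On each of them the Gram matrix of the vectors $r_z^\flat$ has norm at most $2$. This gives the first inequality.

For the second, let $b(z)$ be the sum of $|e_x^\flat(z')|^2$ over $z'\in\CZ_x$ within distance $u$ of $z$. Then $b\le u^C\delta^2$ and $\sum b\le u^C\kappa$. By Markov's inequality, Lemma \ref{lem-transfer} applies to $\CF_2=\{T:\sum_Tb>\delta^2\}$. So, outside a negligible event, a maximal separated subset $T$ of $S^*$ satisfies $\sum_Tb\le\delta^2+u\max b$. This sum bounds the one in the statement.
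\end{proof}

\subsubsection{Decoupling a maximum from the far field}

The next proposition is the main step. It says that, for the far maxima, Palm conditioning acts like multiplication by a polynomial of bounded degree.

\begin{proposition}\label{prop-key}
Let $\eta\le\delta^{14}$ and $x\in B$. There is an integer $\tN^x\in[0,|I|/\delta]$, determined by the field and by independent randomness, with the following properties.
\begin{enumerate}
\item[(a)] Under both $\bP$ and $\bP^x$, the event $\tN^x\ne N^x$ has probability at most $3\theta$, and the event $|\tN^x-N^x|>\delta^{-2}$ is negligible.
\item[(b)] For every $K$ there is $k$ such that, for every bounded measurable $g$,
\[
\big|\bE^xg(f^\sharp,\tN^x)-\bE[W_k(x)g(f^\sharp,\tN^x)]\big|\le e^{-Ku^2}\|g\|_\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Counting dimensions.} For $T\subset\CZ$, let $\Pi_T$ be the orthogonal projection onto the span of the $r_y^\flat$, where $y$ runs over the interpolation nodes of all cells within distance $u$ of $T$. Its rank is at most $Cu^d|T|/\delta$.

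Let $X^*$ be a $p$-random subset of the corresponding grid in $2B$. Let $t$ run over the $|I|$ lower corners of the cells of $B$. By stationarity and monotonicity, $\bE\|\Pi_Xe_x\|^2\le\bE\|\Pi_{X^*}e_{x+t}\|^2$ for each $t$. Applying Lemma \ref{lem-spec}(b) to an orthonormal basis of the range of $\Pi_{X^*}$, we get
\[
\bE\|\Pi_Xe_x\|^2\le\frac1{|I|}\bE\sum_t\|\Pi_{X^*}e_{x+t}\|^2\le\frac{C\kappa}{|I|}\,\bE\,\mathrm{rank}\,\Pi_{X^*}\le u^C\delta^4 .
\]
So Lemma \ref{lem-transfer} applies to $\CF_3=\{T:\|\Pi_Te_x\|>\delta\}$.

\textbf{Definition of $\tN^x$.} Given a field $F$, form $S\subset\CZ_x$ by selecting each $z$ independently with probability
\[
\pi_z(F)=\big(1+e^{-u^3(F(z)-u+2)}\big)^{-1}.
\]
Write $\pi(S|F)$ for the probability of $S$. By a fixed rule, choose a maximal separated $T\subset S$, and a smallest $T_0\subset T$ with $T\setminus T_0\notin\CF_3$. Let $\tN^x=\tN(F,S)$ be the sum of $N_j(\CT F)$ over the far cells within distance $u$ of $T\setminus T_0$.

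Let $\bP_a$ be the law of $(F,S)$ when $F=F_a$. Then $\bP$ and $\bP^x$ are the mixtures with $a=\xi(x)$ and $a=\zeta$. In both, the event $|a|>u^2$ is negligible.

Let $|a|\le u^2$. Outside a negligible event, on every far cell we have $|F_a-f^\flat|\le1/2$, $\|F_a\|_j\le u^2$ and $N_j(F_a)=N_j(\CT F_a)$. Also, $S$ contains every point of $\CZ_x$ with $F_a\ge u-1$, and none with $F_a\le u-3$. So $S\subset S^*$, and $S$ meets every far cell with $N_j(F_a)>0$. By Lemma \ref{lem-high}, $T$ is thin. Hence
\[
0\le N^x-\tN^x\le Cu^d\delta^{-1}|T_0|\le Cu^d\delta^{-1}D_{\CF_3},
\]
and Lemma \ref{lem-transfer} gives (a).

\textbf{Cancelling the shift.} The tuple $e_x^\flat-\Pi_{T\setminus T_0}e_x$ is within $C\delta$ of $e_x$ in $H^n$. Multiplying it by a matrix $\mathrm{Id}+O(\delta)$, we obtain a tuple $\phi_S$ biorthogonal to $e_x$. Thus $e_x=\phi_S+\psi_S$, where
\begin{itemize}
\item the entries of $\phi_S$ lie in $H^\flat$ and vanish at all nodes used in $\tN(\cdot,S)$;
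\item the entries of $\psi_S$ are orthogonal to those of $e_x$, and $\|\psi_S\|\le C\delta$.
\end{itemize}
In particular, $a\cdot\psi_S$ lies in the Cameron-Martin space of $f^\perp$. Apply the Cameron-Martin formula for each fixed $S$ and sum over $S$. For every bounded $\Psi$ and every $a\in\bR^n$ this gives
\begin{equation}\label{eq:change}
\bE_a\Psi(F-a\cdot\phi_S,S)=\bE_0[\Psi(F,S)L_a],\qquad
L_a=e^{\langle F,a\cdot\psi_S\rangle-\|a\cdot\psi_S\|^2/2}\,\frac{\pi(S|F+a\cdot\phi_S)}{\pi(S|F)}.
\end{equation}

Let $\CA$ be the set of pairs $(F,S)$ with $\sum_{z\in\CZ_x}\pi_z(F)|\phi_S(z)|^2\le\delta$. We claim that for $|a|\le u^2$ the pair $(F_a-a\cdot\phi_S,S)$ lies in $\CA$ outside a negligible event. Indeed, $|\phi_S|\le C\delta$ on far cells, so $\pi_z(F_a-a\cdot\phi_S)\le e^{-u^3}$ for $z\notin S^*$. The sum over $S^*\cap\CZ_x$ is at most $u^C\delta^2$, by Lemma \ref{lem-high} with $h$ an entry of $\phi_S-e_x^\flat$.

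The functional $G=g(F^\sharp,\tN(F,S))$ is unchanged when $a\cdot\phi_S$ is subtracted from $F$. Normalise $\|g\|_\infty=1$ and take $\Psi=G\bI_\CA$ in \eqref{eq:change}. For $|a|\le u^2$, we find that $\bE_aG$ differs by a negligible amount from
\[
\Phi(a)=\bE_0[G\bI_\CA L_a].
\]

\textbf{Analytic continuation.} Extend $L_a$ holomorphically to $a\in\mathbb C^n$ with $|a|\le\delta^{-1/3}$. The numbers $t_z=u^3a\cdot\phi_S(z)$ are uniformly $o(1)$, and
\[
\log\frac{\pi(S|F+a\cdot\phi_S)}{\pi(S|F)}=\sum_{z\in S}t_z-\sum_{z\in\CZ_x}\log\big(1+\pi_z(F)(e^{t_z}-1)\big).
\]
Each logarithm on the right is $\pi_zt_z+O(\pi_z|t_z|^2)$. So on $\CA$, $\log L_a$ is a linear form in $a$ with real coefficients, plus $O(u^6\delta^{1/3})$. It follows that $|L_a|\le CL_{\mathrm{Re}\,a}$ on $\CA$.

By \eqref{eq:change}, $\bE_0L_{\mathrm{Re}\,a}=1$. Hence $\Phi$ is holomorphic and bounded by $C$ on the ball of radius $\delta^{-1/3}$. By Cauchy's estimates, its Taylor polynomial $P$ of degree $k$ has bounded coefficients, and $|\Phi-P|\le C(u^2\delta^{1/3})^{k+1}$ on $|a|\le u^2$. Take $k$ large. Then (b) follows from $\bE P(\zeta)=\bE[W_k(x)P(\xi(x))]$.
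\end{proof}

\subsubsection{The upper bound}

We always have $d_{R,u}\le\min(1,\lambda)$, since both laws give mass at least $1-\lambda$ to zero. So $d_{R,u}\le\delta^{-14}\CE$ if $\eta>\delta^{14}$. Assume now that $\eta\le\delta^{14}$. Take $k$ from Proposition \ref{prop-key} with $K=dA+2$, and write $U=U_k$ and $U^\sharp=\bE[U|f^\sharp]$.

We first compare $N$ with a Poisson variable of random mean $\Theta=\max(\lambda/2,\lambda+U^\sharp)$. Note that $U^\sharp$ is the integral of a polynomial in the 2-jet of $f^\sharp$. Since $\|e_x^\sharp\|\le C\delta$, hypercontractivity gives $\|U^\sharp\|_{L^m}\le C_mu^C\delta\lambda$ for every $m$. So $\bE|\Theta-\lambda-U^\sharp|$ is negligible.

Let $g(\cdot)=g(f^\sharp,\cdot)$ solve the Stein equation \eqref{eq:stein} with mean $\Theta$. Then $|g|\le1$ and $|\Delta g|\le b:=\min(1,2/\lambda)$. In $\bE[Ng(N)]=\rho\int_B\bE^xg(N)\,dx$ we make four replacements.
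\begin{enumerate}
\item Replace $N$ by $1+N^x$. This costs at most $b\,\bE Y$, and Lemma \ref{lem-pairs} applies with $n_0=\delta^{-3}v$.
\item Replace $N^x$ by $\tN^x$. This costs $O(b\lambda\delta^{-2}\theta)$.
\item Replace $\bE^x$ by $\bE[W_k(x)\,\cdot\,]$. This costs $O(e^{-2u^2})$.
\item Replace $\tN^x$ by $N$. This costs $O(b\lambda u^C(\delta^{-2}\theta+\rho n_0))$.
\end{enumerate}
Therefore
\begin{equation}\label{eq:size-bias}
\bE[Ng(N)]=\bE[(\lambda+U)G]+O(\delta^{-16}\CE),\qquad G=g(N+1).
\end{equation}

It remains to remove $U-U^\sharp$. We use that small influences force the low chaoses of $G$ to be small, in the spirit of \cite{BKS}. Let $\mathsf P$ be the operator which replaces $f^\flat$ by $u^{-1}f^\flat+\sqrt{1-u^{-2}}f_*^\flat$ and averages over the independent copy $f_*^\flat$. It is self-adjoint, and it multiplies the $q$th chaos of $f^\flat$ by $u^{-q}$. So $U-U^\sharp=\mathsf PU'$, where $\bE[U'|f^\sharp]=0$ and $\|U'\|_{L^2}\le u^k\|U\|_{L^2}$.

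Given $(f^\flat,f^\sharp)$, the field inside $\mathsf P$ is admissible, with mean $u^{-1}f^\flat+f^\sharp$. By Lemma \ref{lem-stable}, the derivative of $\mathsf PG$ in a direction $h\in H^\flat$ is at most $2b\sum_{j\in I}w_j\|h\|_j$ in modulus, where
\[
w_j=\exp\big(-u^2/2+Cu(1+\|u^{-1}f^\flat+f^\sharp\|_j)\big),\qquad\bE w_j^2\le e^{-u^2+Cu}.
\]
Lemma \ref{lem-spec}(b) and the Gaussian Poincar\'e inequality give
\[
\bE\,\Var(\mathsf PG\,|\,f^\sharp)\le4b^2\kappa\sum_{j\in I}\bE w_j^2\le b^2\delta^{-6}\lambda\eta .
\]
With \eqref{eq:U}, we get $|\bE[(U-U^\sharp)G]|=|\bE[U'\,\mathsf PG]|\le b\delta^{-4}\lambda\eta$. So \eqref{eq:size-bias} holds with $\Theta$ in place of $\lambda+U$, which means that $d_{TV}(N,\Po(\Theta))\le C\delta^{-16}\CE$. By \eqref{eq:mixed} and \eqref{eq:U}, $d_{TV}(\Po(\Theta),\Po(\lambda))\le C\delta^{-1}\CE$. Since $\ep$ is arbitrary, (i) is proved.

\subsubsection{The lower bounds}

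Let $f$ be regular. By the Gagliardo-Nirenberg inequality, all derivatives of $r$ lie in $L^{2s}$. So $\sum_j\|e_x\|_j^{2s}\le C$, and each $x$ has at most $n_0=\delta^{-2s-1}$ near cells. We show that $N$ has excess variance, and then that the excess does not come from its tails.

\paragraph{The variance.} Let $y$ lie in a far cell of $x$. By the Kac-Rice formula, $\rho_2(y-x)/\rho^2$ is the mean, at two independent copies of $\zeta$, of the density of $(\xi(x),\xi(y))$ with respect to the product of its marginals. Expand this density to second order in $\Sigma_{xy}=O(\delta)$. By Mehler's formula and \eqref{eq:zeta},
\[
\rho_2(y-x)=\rho^2\,\bE[W_2(x)W_2(y)]+O(\rho^2u^6|\Sigma_{xy}|^3).
\]
Integrating over the far pairs and using \eqref{eq:l2}, we obtain
\begin{equation}\label{eq:var}
\Var N=\lambda+\bE Y+\bE U_2^2+O\big(\lambda\rho u^C(n_0+\delta^{1/2}v)\big).
\end{equation}

For a polynomial functional $J$ of degree at most two, $\bE^xJ=\bE[W_2(x)J]$. So $U_2$ is the projection of $N$ onto the first two chaoses. Take $J=\int_B(f+f^2)$, for which $\Var J\le2R^dv$. By \eqref{eq:zeta} and \eqref{eq:regular},
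\[
\bE[U_2J]=\rho\iint_{B\times B}\bE\big[\zeta\cdot e_x(y)+(\zeta\cdot e_x(y))^2-|e_x(y)|^2\big]\ge(u-C)\lambda v .
\]
Hence
\begin{equation}\label{eq:U2}
\bE U_2^2\ge u^2\lambda\rho v/3 .
\end{equation}

Suppose that $\eta\ge c$. Lemma \ref{lem-pairs}, \eqref{eq:var} and \eqref{eq:U2} show, for small $\ep$, that both $\lambda$ and $\bE(N-\lambda-U_2)^2$ are $o(\bE U_2^2)$. By the Carbery-Wright inequality, $|N-\lambda|/\sqrt\lambda\to\infty$ in probability. This proves (iii).

Now assume the hypotheses of (ii), and take $\ep$ small enough that $\eta\le\delta^{14}$. Choose $h$ in the definition of $\beta$ with $\|h\|^2\le1+2\beta+\ep$, and a cube containing its two maxima in its interior. By the large deviation lower bound, $f$ has two maxima above $u$ in this cube with probability at least $e^{-(\|h\|^2/2+o(1))u^2}$. Since $B$ contains $cR^d$ disjoint translates of the cube, $\bE Y\ge\delta\lambda e^{-\beta u^2}$.

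For small $\ep$, the error $\lambda\rho u^Cn_0$ in \eqref{eq:var} is absorbed by this bound if $\beta<1/2$, and by \eqref{eq:U2} if $v\ge e^{cu^2}$. The other error is absorbed by \eqref{eq:U2}. Therefore
\begin{equation}\label{eq:excess}
\Var N-\lambda\ge\tfrac12\delta\lambda(e^{-\beta u^2}+\eta).
\end{equation}

\paragraph{The tails.} Fix an integer $m\ge2/\ep$. Put $\ell=\delta^{-2}n_0$, $\nu=\|N-\lambda\|_{L^{2m}}$ and
\[
g(i)=(i-\lambda)^{2m-1},\qquad g_1(i)=(|i-\lambda|+\ell)^{2m-2}.
\]
By Lemma \ref{lem-poly} and Proposition \ref{prop-key}(a), $|N-\tN^x|\le\ell$ outside a negligible event. This holds under $\bP$ and, by \eqref{eq:palm}, under $\bP^x$ averaged over $x\in B$. Each moment of $N$ is $e^{O(u^2)}$, so the exceptional events contribute negligibly below. Outside them, $|g(N)-g(\tN^x)|\le2m\ell g_1(\tN^x)$.

On the range of $\tN^x$, both $g$ and $g_1$ are $e^{O(u^2)}$. Apply Proposition \ref{prop-key}(b) to both, with $K$ large. This gives
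\[
\nu^{2m}=\rho\int_B\big(\bE^xg(N)-\bE g(N)\big)dx\le\bE[U_kg(N)]+u^C\lambda\ell(\nu+2\ell)^{2m-2}+1 .
\]
By H\"older's inequality, hypercontractivity and \eqref{eq:U}, $\bE[U_kg(N)]\le\sqrt\lambda\,\nu^{2m-1}$. It follows that $\nu\le u^C\ell\sqrt{1+\lambda}$.

Put $t=\delta^{-1}\ell\sqrt{1+\lambda}$, and test both laws against $\min((i-\lambda)^2,t^2)$. We find
\[
\Var N-\lambda\le t^2d_{R,u}+\nu^{2m}t^{2-2m}\le t^2(d_{R,u}+e^{-2u^2}).
\]
Together with \eqref{eq:excess}, this gives $d_{R,u}\ge\delta^{4s+10}\CE$ for all small $\ep$. This proves (ii) and completes the proof of Theorem \ref{thm-main}. \qed

\subsection{Proof of Corollary \ref{cor-waves}}\label{sec:waves}

For the monochromatic wave, Bessel asymptotics give $\iint r^2\asymp R^{d+1}$ and $\iint|\partial^\gamma r|^2\le CR^{d+1}$. In \eqref{eq:restrict} we have $m(\omega)\le CR$, so
\[
\Big|\iint\partial^\gamma r\Big|\le\int|\widehat{\bI_B}|^2d\sigma=\sup_{\|h\|=1}\Big(\int_Bh\Big)^2\le CR^{d+1}.
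\]
Also $r\in L^5$. Thus $f$ is regular, $v(R)\asymp R$, and Theorem \ref{thm-main} applies.

It remains to compute $\beta$ for RPW. Consider any isotropic field, and write $r(t)$ for its radial covariance. Suppose that $h\in H$ has two critical points of height at least $1$, at distance $t>0$. Regress the average of the two heights on the difference of the two derivatives along the joining line. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:two-point}
\|h\|^2\ge\frac2{1+\varsigma(t)},\qquad\varsigma(t)=r(t)-\frac{r'(t)^2}{r''(t)-r''(0)}.
\end{equation}
For $r=J_0$ and $t\le\sqrt8$ we have
\[
r''(t)-r''(0)\le\tfrac3{16}t^2,\qquad|r'(t)|\ge\tfrac t2(1-t^2/8),\qquad r(t)\le(1-t^2/8)^2,
\]
so $\varsigma(t)\le0$. For $t>\sqrt8$ we have $\varsigma(t)\le J_0(t)\le m_0$. Hence $1+2\beta\ge2/(1+m_0)$.

Conversely, let $y$ be a local maximum of $r$ with value $m_0$. Then $(r_0+r_y)/(1+m_0)$ has non-degenerate maxima of height $1$ at $0$ and $y$, and squared norm $2/(1+m_0)$. Multiples of it give equality. \qed

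\subsection{Proof of Theorem \ref{thm-L1}}\label{sec:L1}

Now $R\ge1$ is arbitrary. Since $d_{R,u}\le\min(1,\lambda)$, we may assume that $u$ is large. As $r\in L^1$, the measure $\sigma$ has a bounded density $\sigma'$. For every $m\ge1$,
\begin{equation}\label{eq:L1}
\int(1+|\omega|)^m\sigma'(\omega)^2\,d\omega\le C_m,\qquad\int(1+|\omega|)^m|\widehat{\bI_B}|^2\,d\sigma\le C_mR^d .
\end{equation}
For the second bound, use Plancherel's theorem on $|\omega|\le1$. On $1<|\omega|\le R^{1/m}$ use $\int_{|\omega|>1}|\widehat{\bI_B}|^2d\omega\le CR^{d-1}$. On the rest, use $|\widehat{\bI_B}|\le R^d$ and the moments of $\sigma$.

It follows that $f$ is regular and $\sum_j\|e_x\|_j^2\le C$. So each $x$ has at most $\delta^{-3}$ near cells.

We split the Palm shift into an integrable part and a part of very small norm. Let $\Omega=\delta^{-1/(d+5)}$. Multiply the symbols of $e_x$ by $\chi(\omega/\Omega)$, where $\chi$ is real, even, smooth, compactly supported and equal to $1$ near the origin. The new tuple is within a negligible distance of $e_x$ in $H^n$. Multiplying it by a matrix negligibly close to the identity, we make it biorthogonal to $e_x$. Call the result $\phi_x$.

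The derivatives of $\phi_x$ of order at most $d+3$ are convolutions of $r$ with kernels of $L^1$ norm $O(\Omega^{d+5})$. By the Sobolev inequality,
\[
\sum_j\|\phi_x\|_j\le C\delta^{-1}.
\]
Write $e_x=\phi_x+\tau\psi_x$ with $\tau=e^{-u^2}$. The entries of $\psi_x$ are orthogonal to those of $e_x$. Since $|1-\chi(\omega/\Omega)|\le C_m(|\omega|/\Omega)^m$ for all $m$, the symbols of $\psi_x$ are bounded by a polynomial in $|\omega|$ which does not depend on $u$.

The Palm field $F_\zeta$ differs from $F'=f+\tau(\zeta-\xi(x))\cdot\psi_x$ by $(\zeta-\xi(x))\cdot\phi_x$. Given $\zeta$ and $\xi(x)$, both fields are admissible on far cells, with means of norm $O(\delta(|\zeta|+|\xi(x)|))$. Lemma \ref{lem-stable} gives
\[
\bE|N^x(F_\zeta)-N^x(F')|\le\delta^{-2}e^{-u^2/2}.
\]
By the Cameron-Martin formula, the law of $F'$ has density $W(x)=w(X_x)$ with respect to the law of $f$, where
\[
X_x=(\xi(x),\langle f,\psi_x\rangle),\qquad w(a,a')=\bE\exp\big(\tau(\zeta-a)\cdot a'-\tfrac12\tau^2\|(\zeta-a)\cdot\psi_x\|^2\big).
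\]
The functions $w-1$, $\nabla w$ and $\nabla^2w$, evaluated at $X_x$, have $L^2$ norms at most $u^C\tau$.

Let $\Sigma(x-y)=\cov(X_x,X_y)$ and $\bar w=\bE\nabla w(X_0)$. Interpolate linearly between the cross-covariances $0$ and $\Sigma(x-y)$. Gaussian integration by parts and Taylor's formula give
\[
\cov(W(x),W(y))=\bar w^{T}\Sigma(x-y)\bar w+O\big(u^C\tau^2|\Sigma(x-y)|^2\big).
\]
By \eqref{eq:L1}, the centered variable $U=\rho\int_B(W-1)$ therefore satisfies $\bE U^2\le u^C\tau^2\rho\lambda$.

Let $g$ solve the Stein equation \eqref{eq:stein} with mean $\lambda$, and put $b=\min(1,1/\lambda)$. By Lemma \ref{lem-poly},
\[
\bE[W(x)(N-N^x)]\le\delta^{-3}(\rho+u^C\tau).
\]
Hence $\bE^xg(1+N^x)=\bE[W(x)g(N+1)]+O(b\delta^{-4}e^{-u^2/2})$. Also $|\bE[Ug(N+1)]|\le u^C\tau\sqrt\rho\le e^{-u^2}$, because $|g|\le\lambda^{-1/2}$. Integrating over $x$, we conclude that
\begin{equation}\label{eq:L1-stein}
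\bE[Ng(N)-\lambda g(N+1)]=\bE\sum_{x\in\Xi\cap B}\big(g(N)-g(1+N^x)\big)+O(b\lambda\delta^{-4}e^{-u^2/2}).
\end{equation}
The first term on the right is at most $b\,\bE Y$ in modulus. Lemma \ref{lem-pairs} gives $d_{R,u}\le C\min(1,\lambda)\delta^{-4}e^{-\beta u^2}$, and $\ep$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{thm-BF}}

We evaluate the right side of \eqref{eq:L1-stein} with $\ep=1/100$. The idea is that a close pair of maxima comes with exactly one high saddle, and saddles are counted by the one-point Kac-Rice formula.

\paragraph{The optimal shape.} With $w=t^2/2$, the function in \eqref{eq:two-point} is
\[
\varsigma(t)=\frac{1-e^{-w}}{e^w-1+2w}<\frac13 .
\]
So two distinct critical points of height at least $1$ force $\|h\|^2>3/2$.

Next, expand $h$ in the orthonormal basis $z^\alpha e^{-|z|^2/2}/\sqrt{\alpha!}$ of $H$, with coefficients $a_\alpha$. If $h(0)\ge1$ and $\partial_1^2h(0)\ge0$, then $a_0\ge1$ and $\sqrt2a_{(2,0,\ldots,0)}\ge a_0$. So $\|h\|^2\ge3/2$, with equality only for
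\[
h_*(z)=(1+z_1^2/2)e^{-|z|^2/2}.
\]
Increasing the coefficient of $z_1^2$ slightly produces two non-degenerate maxima above $1$. Hence $\beta=1/4$.

Fix a large $L$, and let $Q^+$ be the closed $3L$-neighbourhood of a cell $Q$. Consider the functions which have in $Q^+$ either two critical points of height at least $1$, or one such point whose Hessian is not negative definite. They form a closed subset of $C^5$ on a slightly larger ball. On this set, $\|h\|^2$ is minimised only by images of $h_*$ under rigid motions.

Call $Q$ \textit{bad} if $f/u$ belongs to this set but is not within a small fixed $C^5$ distance of a minimiser. By the large deviation upper bound, $Q$ is bad with probability at most $e^{-(3/4+c)u^2}$. The number of critical points in $Q^+$ has finite moments of all orders \cite{GS}. By H\"older's inequality, bad cells contribute $o(\lambda q_u)$ to the expected counts below.

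\paragraph{Pairs and saddles.} Suppose that $f/u$ is close to $h_*$. The only critical point of $h_*$ is the origin, so the critical points of $f$ above $u/2$ lie close to it. There $f$ is strictly concave in $(z_2,\ldots,z_d)$. Maximising over these variables gives a function $\varphi(z_1)$ with $\varphi''''\le-2u$, because $h_*(z_1,0)=1-z_1^4/8+O(z_1^6)$. So almost surely there is either one maximum, or two maxima and one saddle between them. Here a \textit{saddle} is a critical point whose Hessian has exactly one positive eigenvalue $\mu$.

A saddle above $u$ gives two maxima above $u$. Conversely, suppose that both maxima are above $u$, and let $s$ be the height of the saddle. We have $\mu<u/100$, and $\varphi''\le2\mu$ at the saddle. On the side where the cubic Taylor term is non-positive, at distance $t$ from the saddle,
\[
\varphi\le s+\mu t^2-ut^4/12\le s+3\mu^2/u .
\]
Hence $s>u-3\mu^2/u$.

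The matrix $\nabla^2f(0)+f(0)\mathrm{Id}$ is a GOE matrix. Its eigenvalues have density $Z_d^{-1}\prod_{i<j}|\nu_i-\nu_j|\,e^{-\sum\nu_i^2/4}$. Mehta's integral \cite{Meh} gives
\[
c_d:=dZ_{d-1}/Z_d=2^{-(d+1)/2}/\Gamma(d/2).
\]
By the Kac-Rice formula, the intensity of saddles in the variables $(s,\mu)$ is
\[
(2\pi)^{-(d+1)/2}c_d\,\mu\,e^{-s^2/2-(s+\mu)^2/4}\;\bE\prod_{i<d}(s-\nu_i)_+(s+\mu-\nu_i),
\]
where now the $\nu_i$ are the eigenvalues in dimension $d-1$. Put $s=u+a/u$ and $\mu=a'/u$. By dominated convergence, the intensity of saddles above $u$ is asymptotic to
\[
(2\pi)^{-(d+1)/2}c_d\,u^{2d-5}e^{-3u^2/4}\int_0^\infty\!\!\int_0^\infty a'e^{-3a/2-a'/2}\,da\,da'\sim\rho q_u .
\]
Here the double integral equals $8/3$, and $\rho\sim(2\pi)^{-(d+1)/2}u^{d-1}e^{-u^2/2}$.

In the variables $(a,a')$, the region $u-3\mu^2/u<s\le u$, $\mu<u/100$ shrinks to a null set. It stays inside $\{a\ge-3a'/100\}$, where the integrand is dominated. So it adds only $o(\rho q_u)$.

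Near pairs at distance above $L$ have expected number $o(\lambda q_u)$, by Lemma \ref{lem-pairs}. So do the pairs and saddles within a bounded distance of $\partial B$, since $R\to\infty$. Let $\Xi'$ be the set of saddles above $u$ in $B$. Each pair is counted twice in \eqref{eq:L1-stein}, which becomes
\begin{equation}\label{eq:saddle}
\bE[Ng(N)-\lambda g(N+1)]=2\,\bE\big[|\Xi'|\,\Delta g(N-1)\big]+o(b\lambda q_u).
\end{equation}

\paragraph{The count seen from a saddle.} The Palm field at a point $y$ of $\Xi'$ is $F=f+(\zeta'-\xi(y))\cdot e_y$, with $\zeta'$ independent of $f$. By the formula for the intensity, $|\zeta'|\le Cu$ with probability $1-o(1)$. For $y$ uniform in $B$, each of the following has probability $1-o(1)$.
\begin{itemize}
\item $F$ has exactly two maxima above $u$ within distance $L$ of $y$, both in $B$. This was shown above.
\item $F<u$ on the rest of the near cells. Indeed, these lie within distance $2u$ of $y$, where $f\le u/2$ with high probability, and the shift is below $u/2$ if $L$ is large.
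\item $N^y(F)=N^y(f)=N(f)$. This follows from Lemma \ref{lem-stable}, since $\sum_j\|e_y\|_j\le C$.
\end{itemize}
So under the law biased by $|\Xi'|$, the variable $N-2$ is within $o(1)$ of $Z\sim\Po(\lambda)$ in total variation, by Theorem \ref{thm-L1}. The right side of \eqref{eq:saddle} is therefore $2\lambda q_u\bE\Delta g(Z+1)+o(b\lambda q_u)$. By \eqref{eq:stein} and \eqref{eq:second}, uniformly over sets $E$ of non-negative integers,
\[
\bP(N\in E)-\bP(Z\in E)=\frac{q_u}\lambda\,\bE\big[\bI_E(Z)((Z-\lambda)^2-Z)\big]+o(\min(1,\lambda)q_u).
\]
Take the supremum over $E$. The factor $\bE|(Z-\lambda)^2-Z|/(2\lambda)$ is positive and continuous. It is asymptotic to $2\lambda$ as $\lambda\to0$, and it tends to $\sqrt{2/(\pi e)}$ as $\lambda\to\infty$. So it has order $\min(1,\lambda)$, and the theorem follows. \qed

\appendix

\section{The Chen-Stein method}

Write $\Delta g(i)=g(i+1)-g(i)$ and let $Z\sim\Po(\lambda)$. For each set $E$ of non-negative integers there is $g$ with
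\begin{equation}\label{eq:stein}
\lambda g(i+1)-ig(i)=\bI_E(i)-\bP(Z\in E),
\end{equation}
$|g|\le\min(1,\lambda^{-1/2})$ and $|\Delta g|\le\min(1,\lambda^{-1})$ \cite[Lemma 1.1.1]{BHJ}.

The function $G(t)=\bE g(\Po(t)+1)$ has Lipschitz constant at most $\min(1,\lambda^{-1})$. Under a Poisson law with random mean $\Theta$, the left side of \eqref{eq:stein} has mean $\bE[(\lambda-\Theta)G(\Theta)]$. Hence
\begin{equation}\label{eq:mixed}
d_{TV}(\Po(\Theta),\Po(\lambda))\le|\bE\Theta-\lambda|+\min(1,\lambda^{-1})\,\bE(\Theta-\lambda)^2 .
\end{equation}
Applying $\Delta^2$ to \eqref{eq:stein} and using $\bE[Zh(Z)]=\lambda\bE h(Z+1)$ gives the standard second-order identity (see \cite{BHall})
\begin{equation}\label{eq:second}
-2\,\bE\Delta g(Z+1)=\bE\Delta^2\bI_E(Z)=\lambda^{-2}\,\bE\big[\bI_E(Z)((Z-\lambda)^2-Z)\big].
\end{equation}

\section{Random subsets}

Let $\CZ$ be a finite set with at least three points, and let $X$ contain each point independently with probability $p$.

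\begin{theorem}[Park and Pham \cite{PP}, Theorem 1.1]\label{thm-KK}
There is an absolute constant $K_0$ with the following property. If $\CF$ is an increasing family with $\bP(X\in\CF)\le1/2$, then there is a family $\CG$ such that every member of $\CF$ contains a member of $\CG$, and
\[
\sum_{G\in\CG}\Big(\frac p{K_0\log|\CZ|}\Big)^{|G|}\le\frac12 .
\]
\end{theorem}

The next bound is a special case of \cite[Theorem 1.1]{Tro}.

\begin{theorem}[Tropp]\label{thm-tropp}
Let $M$ be a symmetric matrix indexed by $\CZ$, with zero diagonal, whose rows have Euclidean norm at most $m$. Then, with an absolute constant $C$,
\[
\bE\|M_X\|\le C\Big(\log|\CZ|\,\max|M|+m\sqrt{p\log|\CZ|}+p\|M\|\Big).
\]
\end{theorem}

\section{Gaussian tools}

We use the weighted Kac-Rice formulas of \cite[Chapter 6]{AW}. They extend to non-negative measurable weights, since both sides define measures. The Cameron-Martin formula, Gaussian concentration and the Poincar\'e inequality can be found in \cite{Bog}. So can hypercontractivity, which makes all $L^p$ norms, $2\le p<\infty$, comparable on polynomials of bounded degree.

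The large deviation principle \cite[Section 4.9]{Bog} states that $f/u$, as an element of $C^5$ of a ball, has speed $u^2$ and good rate function $\|h\|^2/2$, minimised over extensions $h\in H$. The Carbery-Wright inequality \cite{CW} gives $\bP(|U|\le t\|U\|_{L^2})\le C\sqrt t$ for Gaussian polynomials $U$ of degree at most two.

\end{document}
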